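\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\bH}{\bar H}
\newcommand{\bM}{\bar M}

\begin{document}

\title{Automorphisms of generalized Fermat curves with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. A homology group of a curve $C$ over $K$ is an abelian group $H$ of automorphisms, of order prime to $p$, such that $C/H$ is the projective line and $C$ is its largest abelian cover with the given ramification indices. When these indices are all equal, $H$ is a generalized Fermat group. We find, in every characteristic, all curves of genus at least two with more than one homology group. They form two infinite families, together with six curves of genus at most seven. For every other curve with a homology group $H$, the quotient $\Aut(C)/H$ is the symmetry group of the weighted branch locus.

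In particular, a generalized Fermat group is the only homology group of its curve unless the curve is Hermitian. This removes from the uniqueness theorem of Hidalgo, Kontogeorgis, Leyton-\'Alvarez and Paramantzoglou the assumption that $k-1$ is not a power of $p$. It also settles Hidalgo's uniqueness question for homology groups of Riemann surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$, and curves are smooth, projective and connected. Choose points $a_0,\dots,a_n$ of $\PP^1$ and integers $k_0,\dots,k_n\ge2$ prime to $p$. If some abelian cover of $\PP^1$ is branched exactly at the $a_i$ with indices $k_i$, then there is a largest one, $C\to\PP^1$. Its deck group $H$ is called a \emph{homology group} of $C$, of \emph{signature} $(k_0,\dots,k_n)$. If all the $k_i$ equal $k$, then $H\cong\ZZ_k^n$ is a generalized Fermat group and $C$ is a generalized Fermat curve of type $(k,n)$ \cite{GHL}. The normalizer of $H$ can be read off from the branch locus, so $\Aut(C)$ is known as soon as $H$ is known to be unique.

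Hidalgo, Kontogeorgis, Leyton-\'Alvarez and Paramantzoglou \cite{HKLP} showed that a generalized Fermat curve of type $(k,n)$ and genus at least two has only one generalized Fermat group of that type, provided that $k-1$ is not a power of $p$. The same proviso appears in the higher dimensional version \cite{HHL}. For $K=\mathbb C$, Hidalgo \cite{Hid} showed that generalized Fermat groups of different types cannot coexist. He asked about uniqueness for arbitrary signatures, observed that it holds generically, and gave hyperelliptic examples where it fails. Full automorphism groups were also known for Fermat curves \cite{Leo,Tze}, for the curves $x^n+y^m=1$ (Kontogeorgis \cite{Kon}), and for the curves $ax^ny^m+x^n+y^m=1$ (Arakelian and Speziali \cite{AS}).

Our main result, Theorem \ref{main}, decides uniqueness for all signatures and all characteristics. Its proof does not use the results just quoted. We first treat equal exponents, by showing that the hyperplane series of the usual model is the only one of its degree and dimension. We then show that, apart from the Hermitian curve, a homology group which is not unique shares an element having fixed points with another one. Dividing by such elements leads to a curve of genus zero or one, on which the possibilities can be listed.

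Section \ref{S2} contains the statements. Section \ref{S3} gives two bounds for linear series, and Section \ref{S4} treats equal exponents. The shared element is produced in Section \ref{S5}, and the proof is completed in Section \ref{S6}.

\section{Main results}\label{S2}

We write $v_\rho$ for the $\rho$-adic valuation, and fix a compatible system of primitive roots of unity $w_k$. The group $\Aut(C)$ is finite when $C$ has genus $g\geq2$.

\subsection{A Kummer description}
Let $H<\Aut(C)$ be abelian, of order prime to $p$, with $C/H=\PP^1$. Let $a_0,\dots,a_n$ be the branch points and $k_0,\dots,k_n$ their ramification indices, which we call \emph{exponents}. Put $\ell=\operatorname{lcm}(k_0,\dots,k_n)$. The reduced fiber $D_i$ over $a_i$ has $|H|/k_i$ points. Their common stabilizer is $I_i=\langle\varphi_i\rangle$, where $\varphi_i$ acts on their tangent lines by $w_{k_i}$. By Kummer theory the $\varphi_i$ generate $H$ and $\varphi_0\cdots\varphi_n=1$. The group $H$ is a homology group exactly when there are no further relations:
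\begin{equation}\label{rel}
\varphi_0^{c_0}\cdots\varphi_n^{c_n}=1\iff \text{there is }r\in\ZZ\text{ with }c_i\equiv r \!\!\pmod{k_i}\text{ for all }i.
\end{equation}
Equivalently, $|H|=k_0\cdots k_n/\ell$. Equivalently again, if $t$ is a coordinate in which the $a_i$ are finite, $K(C)$ is generated over $K(t)$ by all the functions $\prod(t-a_i)^{\alpha_i/k_i}$ with $\sum\alpha_i/k_i\in\ZZ$. Such a cover exists if and only if
\begin{equation}\label{mac}
\text{each }k_i\text{ divides the least common multiple of the other exponents.}
\end{equation}
This is Maclachlan's condition \cite{Mac}. The genus is given by $2g-2=|H|(n-1-\sum 1/k_i)$.

\begin{lemma}\label{basic}
Let $H$ be a homology group of $C$.
\begin{enumerate}
\item No non-trivial element lies in three of the $I_i$. If a prime power divides $k_i$, $k_j$ and no other exponent, then $I_i\cap I_j\ne1$.
\item If $B<H$ is generated by elements with fixed points, then $H/B$ is a homology group of $C/B$.
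\item If $c\geq2$ divides $k_i$ and $k_j$, and the coordinate $t$ has its zero at $a_i$ and its pole at $a_j$, then $t^{1/c}$ is a function on $C$ of degree $|H|/c$. If $c$ divides three exponents, then $C$ has a base point free net of degree $|H|/c$ whose function field contains $t$.
\item If $N$ is the normalizer of $H$, then $N/H$ is the group $G_0$ of M\"obius transformations which permute the $a_i$ and preserve their exponents. It permutes the $\varphi_i$ as it permutes the $a_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\varphi_i^c\in I_j$ has prime order $\rho$, then \eqref{rel} gives $v_\rho(k_l)\le v_\rho(r)<v_\rho(k_i)$ for $l\neq i,j$. If it also lay in $I_l$, we could exchange $i$ and $l$. For the second claim, let $r$ be the least common multiple of the other exponents; then $\varphi_i^r=\varphi_j^{-r}\neq1$.

(2) We have $B=\langle\varphi_i^{e_i}\rangle_i$, where $e_i$ is the order of $\varphi_i$ modulo $B$, and \eqref{rel} passes to the quotient.

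(3) and (4) follow from the description of $K(C)$. The net comes from the map to the Fermat curve of degree $c$ branched over the three points.
\end{proof}

\subsection{Uniqueness of homology groups}

\begin{theorem}\label{main}
Let $H$ be a homology group of a curve $C$ of genus at least two. Unless $C$ and the signature of $H$ appear together in a row of the table below, $H$ is the only homology group of $C$, and there is an exact sequence
\[1\to H\to\Aut(C)\to G_0\to1.\]
Conversely, each curve of genus at least two in the table has more than one homology group, as long as $p$ divides none of the exponents in its row.
\[
\begin{array}{c|l|c|l}
&\text{curve}&\text{genus}&\text{signature}\\ \hline
1&y^m=x^{q+1}+1,\quad q=p^h,\ m\mid q+1&\frac{(m-1)(q-1)}{2}&(m,q+1,q+1)\\
2&y^2=x^{2m}+1,\quad m\ge3\text{ odd}&m-1&(2,2m,2m),\ (2,2,m,m)\\
3&y^2=x^5-x&2&(2,2,3,3)\\
4&y^4=x^3+1&3&(3,4,12)\\
5&y^3=x^6+1&4&(3,6,6),\ (2,2,3,6)\\
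6&y^3=x^5-x&4&(2,2,3,6)\\
7&u^2=x^4-1,\quad w^2=x^4+1&5&(2,2,4,4)\\
8&u^3=x^2-1,\quad w^3=x^2+1&7&(2,3,3,6)
\end{array}
\]
\end{theorem}

The first row occurs only for $p>0$, and its automorphism groups are in \cite{Leo,Kon}. Rows 2 and 3 are the examples of \cite{Hid}, and row 4 is the curve left out in \cite{Kon}. We call $(C,H)$ \emph{Hermitian} if its signature is $(q+1,q+1,q+1)$ with $q$ a power of $p$. These are the only pairs in the table with equal exponents. Together with Proposition \ref{GF}, this gives the sharp form of the theorem of \cite{HKLP}.

\begin{corollary}
Let $(k-1)(n-1)>2$ and $p\nmid k$, and let $H$ be a generalized Fermat group of type $(k,n)$ of $C$. Unless $n=2$ and $k-1$ is a power of $p$, the group $H$ is the only homology group of $C$, and $\Aut(C)$ acts on the model \eqref{model} by monomial matrices. In the excluded case $H$ is not normal in $\Aut(C)$.
\end{corollary}

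\begin{corollary}
In every characteristic, a homology group with at least five branch points is the only homology group of its curve.
\end{corollary}

For $K=\mathbb C$, homology groups are the groups $\Gamma/\Gamma'$ acting on $\mathbb H^2/\Gamma'$, where $\Gamma$ is Fuchsian and its commutator subgroup $\Gamma'$ is cocompact and torsion free \cite{Hid}.

\begin{corollary}
Let $\Gamma_1,\Gamma_2$ be Fuchsian groups with the same commutator subgroup $\Gamma'$, which is cocompact and torsion free. Then $\Gamma_1=\Gamma_2$, unless $\mathbb H^2/\Gamma'$ and the signatures of $\Gamma_1$ and $\Gamma_2$ appear in one of the rows $2$--$8$.
\end{corollary}

\section{Fixed points and linear series}\label{S3}

The first lemma is a form of the classical bound for the number of fixed points of an automorphism.

\begin{lemma}\label{fix}
Let $\psi$ be the morphism given by a base point free subspace $V\subset H^0(C,A)$. Let $\tau$ be an automorphism with $\psi\tau\neq\psi$, and $F$ its reduced divisor of fixed points. Then the Pl\"ucker coordinates of the line $\lambda(x)$ through $\psi(x)$ and $\psi(\tau x)$ are sections of $A+\tau^*A-F$. Consequently:
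\begin{enumerate}
\item $\deg F\le2\deg A$, and equality implies $F\sim A+\tau^*A$;
\item if $\dim V\ge3$, then $C$ has a non-constant function of degree at most $2\deg A-\deg F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sections $s\otimes\tau^*s'-s'\otimes\tau^*s$, with $s,s'\in V$, vanish on $F$ and are not all zero. If $\dim V\ge3$, then $\psi(C)$ is not a line, so $\lambda$ is not constant.
\end{proof}

\begin{lemma}\label{gon}
Let $H$ be a homology group of $C$. If $f\in K(C)$ is not fixed by $I_i$, then $\deg f\ge|H|(k_i-1)/k_i^2$.
\end{lemma}
\begin{proof}
Add two branch points of exponent $\ell$, and pull $f$ back to the resulting cover. This does not change $\deg f/|H|$, and by \eqref{rel} we now have $I_i\cap I_j=1$ for all $j\ne i$. Put $k=k_i$. The cover $\pi:C\to Y=C/I_i$ is ramified only along $D_i$. So it is obtained by taking a $k$-th root $x$ of a section of $\mathcal L^k$, where $\mathcal L$ has degree $\delta=|H|/k^2$, and $\pi_*\OO_C=\bigoplus_{j<k}\mathcal L^{-j}$.

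Write $f=s_1/s_0$ with $s_0,s_1$ sections of $A=f^*\OO(1)$. They are independent over $K(Y)$. Each $x^js_a$ defines a map $\mathcal L^{-j}\to\pi_*A$. Since $x$ generates $K(C)$ over $K(Y)$, the rank of the span of the maps with $j\le m$ increases strictly with $m$ until it reaches $k$. Hence $k$ of these maps, with exponents $j$ at most $0,0,1,\dots,k-2$, are generically independent. Therefore
\[\deg A-\tbinom k2\delta=\deg\pi_*A\ge-\tbinom{k-1}2\delta,\]
that is, $\deg A\ge(k-1)\delta$.
\end{proof}

\section{Complete intersections and linear automorphisms}\label{S4}

In this section all exponents equal $k$, and $n\ge2$. Let $l_i$ be a linear form on $\PP^1$ vanishing at $a_i$, and let $W=\{(c_i):\sum c_il_i=0\}$. As in \cite{GHL,HKLP}, $C$ is the smooth complete intersection
\begin{equation}\label{model}
\Big\{\sum c_ix_i^k=0\ \text{ for all }(c_i)\in W\Big\}\subset\PP^n
\end{equation}
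of degree $d=k^{n-1}$, and $\varphi_i$ multiplies $x_i$ by $w_k$. This curve is projectively normal, and $\omega_C=\OO_C((n-1)(k-1)-2)$. For $n=3$ and $p=0$, compare the next statement with the results of Ciliberto and Lazarsfeld \cite{CL}.

\begin{proposition}\label{series}
Assume $g\ge1$. If $A$ is a line bundle with $\deg A\le d$ and $h^0(A)\ge n+1$, then $\deg A=d$ and $h^0(A)=n+1$. If $g\geq2$, then $A\cong\OO_C(1)$.
\end{proposition}
\begin{proof}
For $g=1$, that is $(k,n)=(3,2)$ or $(2,3)$, this is Riemann--Roch. Let $n=2$ and $k\ge4$, and let $h_Z$ be the Hilbert function of a divisor $Z\in|A|$ in the plane. It increases strictly until it reaches $\deg Z$. Riemann--Roch gives $h_Z(k-3)=\deg Z+1-h^0(A)\le\deg Z-2$. Thus $h_Z(1)+k-4\le \deg Z-2\le k-2$. Since $h_Z(1)\ge2$, all these are equalities, and $Z$ is a line section.

Now let $n\ge3$ and $g\ge2$, and use induction on $n$. Put $\varphi=\varphi_n$. Forgetting $x_n$ gives the quotient $\pi:C\to Y=C/\langle\varphi\rangle$, where $Y$ has type $(k,n-1)$ and positive genus, and $\pi_*\OO_C=\bigoplus_{j<k}\OO_Y(-j)$. We may assume that $V=H^0(A)$ is base point free, with morphism $\psi$. By induction $\psi$ does not factor through $Y$. So the line $\lambda(x)$ of Lemma \ref{fix} is defined for $\tau=\varphi$.

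We claim that $\lambda(\varphi x)=\lambda(x)$. This is clear for $k=2$. For $k\ge3$ consider the coordinates of $\psi(x)\wedge\psi(\varphi x)\wedge\psi(\varphi^2x)$. They are sections of a line bundle of degree at most $3d$, and they vanish to order at least $0+1+2=3$ at each of the $d$ points of $D_n$. If they were not all zero they would be proportional, and $\psi(C)$ would lie in a plane. As $\dim V\geq4$, the three points are collinear, which proves the claim.

Hence $\lambda$ descends to $Y$. It defines a rank two quotient $E$ of $V\otimes\OO_Y$ such that $A$ is a quotient of $\pi^*E$. In particular $V\subset H^0(E)$. By Lemma \ref{fix}, $M=\det E$ has degree at most $(2d-d)/k=k^{n-2}$. A general $s\in V$ vanishes nowhere, and gives
\[0\to\OO_Y\to E\to M\to0,\qquad V/Ks\subset H^0(M).\]
By induction $V/Ks=H^0(M)$ has dimension $n$, the degree of $M$ is $k^{n-2}$, and either $Y$ is elliptic or $M=\OO_Y(1)$. In both cases $H^0(M)\otimes H^0(\omega_Y)\to H^0(M\otimes\omega_Y)$ is onto. Since all sections of $M$ lift to $E$, the extension class in $H^0(M\otimes\omega_Y)^*$ vanishes on the image of this map. So $E=\OO_Y\oplus M$. As $A$ is non-trivial, the map $\pi^*M\to A$ is non-zero, and by degrees it is an isomorphism. Finally $\sum_{j<k}h^0(M(-j))=h^0(A)>h^0(M)$ forces $M=\OO_Y(1)$.
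\end{proof}

\begin{proposition}\label{GF}
Assume $g\ge2$. Every automorphism of $C$ is linear. If $(C,H)$ is not Hermitian, then every automorphism is monomial, and $H$ is the only generalized Fermat group of type $(k,n)$ of $C$. In particular $H$ is normal.
\end{proposition}
\begin{proof}
By Proposition \ref{series}, every isomorphism between two models \eqref{model} of type $(k,n)$ is linear. It suffices to show that it is monomial, for then it matches the two diagonal groups.

Let $n\ge3$. The singular locus of the hypersurface $\sum c_ix_i^k=0$ is spanned by the coordinate points with $c_i=0$. Any three of the $l_i$ satisfy a relation with non-zero coefficients. So for each $i$, a general element of $W$ with $c_i=0$ has no other zero entry. The coordinate points are therefore exactly the points which occur as the whole singular locus of a hypersurface of degree $k$ through $C$, and they are permuted.

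Let $n=2$. The span $\langle x_0^{k-1},x_1^{k-1},x_2^{k-1}\rangle$ of the partial derivatives of the equation is preserved. As $k-1$ is not a power of $p$, some $\binom{k-1}{j}$ with $0<j<k-1$ is non-zero in $K$. So the only linear forms whose $(k-1)$-th power lies in this span are the multiples of the $x_i$.
\end{proof}

\section{Linked homology groups}\label{S5}

In this section $H$ is a homology group of a curve $C$ of genus at least two.

\begin{definition}
Two different homology groups of a curve are \emph{linked} if they share a non-trivial element which has a fixed point.
\end{definition}

\begin{proposition}\label{A}
Let $H<G<\Aut(C)$. If $H$ is not normal in $G$ and $(C,H)$ is not Hermitian, then $H$ is linked to one of its conjugates in $G$.
\end{proposition}
\begin{proof}
Suppose not. Let $N\neq G$ be the normalizer of $H$ in $G$, and $\Phi=N/H$. Then:
\begin{equation}\label{star}
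\text{if }h\in H\setminus\{1\}\text{ has a fixed point, }\sigma\in G\text{ and }\sigma h\sigma^{-1}\in H,\text{ then }\sigma\in N.
\end{equation}
Fix a conjugate $H'\ne H$, and mark the corresponding objects with a prime. No non-trivial element of $H'$ with a fixed point fixes a coordinate $t$ of $C/H$, and symmetrically.

\smallskip\noindent\emph{Step 1: $\Phi$ fixes at most one branch point.}
Suppose that it fixes $a_0$ and $a_1$. Then $\Phi$ is cyclic, of order prime to $p$, and acts freely on the other points. So all short orbits of $N$ lie in $\bigcup D_i$. If different short orbits of $N$ lay in different orbits of $G$, the Riemann--Hurwitz formula would give
\[\frac{2g-2}{|G|}\ge-2+\sum_P\Big(1-\frac1{|N_P|}\Big)=\frac{2g-2}{|N|},\]
where $P$ runs over representatives of these orbits. This contradicts $G\neq N$. So there are $P\in D_i$ and $\sigma\in G$ with $\sigma^{-1}P\in D_j$ and $\sigma^{-1}P\notin NP$.

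The stabilizer $G_P$ is the semidirect product of a $p$-group and a cyclic group $T\supset I_i$ of order prime to $p$, and each of its subgroups of order prime to $p$ is conjugate into $T$. So we may assume $\sigma I_j\sigma^{-1}\subset T$. By \eqref{star}, $T\subset N$ and $\sigma I_j\sigma^{-1}\cap H=1$. Thus $k_i$ and $k_j$ are coprime, and a conjugate of $\varphi_j$ induces an element of $\Phi$ of order $k_j$ fixing $a_i$. The same holds with $i$ and $j$ exchanged. Hence $\{i,j\}=\{0,1\}$, and we may assume $k_0<k_1$.

Let $\tau\in N\setminus H$ be the conjugate of $\varphi_0$ just found. It has at least $|D_0|$ fixed points, all in $D_0\cup D_1$. The $\Phi$-orbit of $a_2$ has at least $k_0k_1\geq6$ points, so \eqref{rel} shows that $[\tau,\varphi_2]\notin I_0I_1$. For $i=0,1$, the fixed points of $\tau$ in $D_i$, if any, form one orbit of the proper subgroup $\{h\in H:[\tau,h]\in I_i\}\supset I_i$. So $\tau$ has at most $(|D_0|+|D_1|)/2<|D_0|$ fixed points, a contradiction.

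\smallskip\noindent\emph{Step 2: the signature is $(2,\dots,2,b,b)$ with $b=3$ or $b=4$.}
By Step 1, at most one exponent occurs exactly once. Let $a$ be the least exponent and $b$ the largest repeated one. If $a=b$, then all exponents are equal by \eqref{mac}, contrary to Proposition \ref{GF}. So $a<b$. The $I_i$ with $k_i\le b$ omit at most one index, so they generate $H$. By Lemma \ref{gon}, every non-constant function on $C$ has degree at least $|H|(b-1)/b^2$.

Let $n(c)$ be the number of exponents divisible by $c\geq2$. Let $u|H|$ be the largest number of fixed points of a non-trivial element of $H$, so that $u\ge1/a$. Apply Lemmas \ref{fix} and \ref{gon}, for the group $H'$, to the series of Lemma \ref{basic}(3). We get
\begin{align}
n(c)\ge2&\ \Longrightarrow\ u\le\frac2c\ \text{ and }\ \frac{a-1}{a^2}\le\frac1c,\label{two}\\
n(c)\ge3&\ \Longrightarrow\ \frac2c-u\ge\frac{b-1}{b^2}.\label{three}
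\end{align}
By \eqref{two} with $c=b$, either $b=a+1$ or $(a,b)=(2,4)$. In both cases $2/b-1/a<(b-1)/b^2$, so $n(b)=2$.

Let $b=a+1$. By \eqref{mac}, $a$ is repeated. Besides $a$ and $b$ there is at most one exponent $k$, and $k>b$, $b\nmid k$. Lemma \ref{basic}(1) gives $u\ge2/b$. If $n(a)=2$, it gives in the same way $u\ge2/a$, contrary to \eqref{two} with $c=b$. So $n(a)\ge3$, and \eqref{three} gives $2/a-2/b\ge a/b^2$, that is, $a=2$. Then $k$ would divide $6$, exceed $3$ and be prime to $3$, so it does not occur.

Let $(a,b)=(2,4)$. Then $u=1/2$. The only other possible exponents are $3$ and a single $6$. By \eqref{mac}, $n(3)\neq1$, and by \eqref{three}, $n(3)<3$. The pair $3,3$ would give $u\ge2/3$, and the pair $3,6$ would give two exponents occurring once. So $n(3)=0$.

\smallskip\noindent\emph{Step 3: these signatures are impossible.}
Let $a_0=0$ and $a_n=\infty$ have exponent $b$, and let $a_1,\dots,a_s$ have exponent $2$. Here $s=n-1\ge2$, as $g\geq2$. Put $f=t^{1/b}$ and $A=D_n$, so that $K(C)=K(f,\sqrt{t-a_1},\dots,\sqrt{t-a_s})$. The only effective $H$-invariant divisors of degree $|H|/b$ are $D_0$ and $D_n$. Decomposing into eigenfunctions, we find $H^0(A)=\langle1,f\rangle$. So an element of $G$ which fixes the class of $A$ normalizes $B=\Gal(K(C)/K(f))=\langle\varphi_1,\dots,\varphi_s\rangle$, and lies in $N$ by \eqref{star}. Elements of $N$ act by $f\mapsto cf$ or $f\mapsto c/f$.

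Let $b=3$, and let $\tau$ generate $I_0'=I_n'$. By Lemma \ref{fix}(1), $A+\tau^*A\sim D_0'+D_n'\sim A+(\tau^2)^*A$. So $\tau$ fixes the class of $A$, and lies in $N$. Having order $3$, it fixes $t=f^3$, a contradiction.

Let $b=4$. The involutions $\varphi_1,\dots,\varphi_s$ and $\varphi_0^2=\varphi_n^2$ fix the divisors $D_1,\dots,D_s$ and $D_0+D_n$, all equivalent to $2A$. By Lemma \ref{fix}(1), each of them sends the class of $A'$ to $2A-A'$. They generate $B_1=\Gal(K(C)/K(v))$, where $v=f^2$. The subgroup $B_0$ of products of an even number of them fixes the class of $A'$, so $B_0\subset N'$. The involution $\tau=(\varphi_0')^2$ is central in $N'$, so it acts on $C/B_0$. This is the hyperelliptic curve $y^2=v\prod_{i=1}^s(v^2-a_i)$, of genus $s\ge2$. Hence $\tau$ preserves $K(v)$, normalizes $B_1$, and lies in $N$.

As $\tau\notin H$, it acts by $f\mapsto c/f$. It has $2\deg f$ fixed points, so the fibers $f=\pm\sqrt c$ are unramified and fixed pointwise. For $\beta\in B$, the element $[\tau,\beta]\in B$ fixes a point of such a fiber, so it is trivial. Thus $\tau$ centralizes $\varphi_1,\dots,\varphi_s$, and $t\mapsto c^4/t$ fixes $a_1,\dots,a_s$. Since $s\ge2$, one of these points is $c^2$. So the fibers $f=\pm\sqrt c$ are ramified, a contradiction.
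\end{proof}

\begin{proposition}\label{B}
If a homology group $H'\ne H$ normalizes $H$, then $H$ and $H'$ are linked.
\end{proposition}
\begin{proof}
Suppose that $B=H\cap H'$ acts freely. The group $\Phi=H'/B$ acts faithfully on $C/H$, so it is cyclic or $\ZZ_2^2$. The point stabilizers of $H'$ embed in $\Phi$ and generate it. So the exponent of the group $\Phi$ is the least common multiple $\ell'$ of the signature of $H'$.

Assume that $\Phi$ is cyclic of order $\nu\ge4$, generated by the image of $\sigma$. Let $c\ge3$ be the largest prime power dividing $\nu$. By \eqref{mac} it divides two exponents of $H'$. Some branch points of $H$, say $a_1,\dots,a_\nu$, form a regular orbit of $\Phi$; let $k$ be their exponent. Lemma \ref{fix}(1), applied to $\varphi_1$ and to $(t')^{1/c}$, gives $|H|/k\le2|H'|/c$, that is, $[H:B]\le2k\nu/c$. On the other hand $B$ lies in the kernel of the endomorphism $h\mapsto[\sigma,h]$ of $H$. The image contains the products $\varphi_1^{c_1}\cdots\varphi_\nu^{c_\nu}$ with $\sum c_i\equiv0\pmod k$. By \eqref{rel}, such a product is trivial only if all the $c_i$ are congruent. Hence
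\[k^{\nu-2}\le[H:B]\le2k\nu/c.\]
This forces $\nu=4$, $k=2$, $[H:B]=4$ and $\varphi_1\varphi_2\varphi_3\varphi_4=1$. By \eqref{rel} any other exponent is odd. It also divides $[H:B]$, so there is none, and $g=1$. This is a contradiction.

So $\ell'\in\{2,3\}$, and $H'$ is a generalized Fermat group with at least four branch points. By Proposition \ref{GF} it is normal in $\Aut(C)$. Exchanging the two groups, we get the same conclusions for $H$. If $\ell=\ell'$, then the genus shows that the types agree, and $H=H'$ by Proposition \ref{GF}. Otherwise $H$ and $H'$ are normal of coprime orders, so they commute. Then $H'$ fixes each $\varphi_i$, hence each $a_i$, and so $H'\subset H$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S6}

The exact sequence follows from uniqueness and Lemma \ref{basic}(4). Assume that $C$ has a homology group other than $H$. We must locate $(C,H)$ in the table.

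\subsection{Reduction to genus at most one}
First suppose that $H_1\subsetneq H_2$ are homology groups of $C$, and use the notation of Section \ref{S2} for $H_1$. The group $H_2/H_1$ moves some $a_i$ to some $a_j\neq a_i$, and then $\varphi_i=\varphi_j$. By \eqref{rel}, $k_i=k_j=2$ and the other exponents are odd. The other branch points are therefore fixed by $H_2/H_1$. By \eqref{mac} there are exactly two of them, with a common exponent $m$. Placing them at $0,\infty$, we see that $H_2/H_1$ is generated by $t\mapsto-t$. So both groups belong to row 2. From now on we may assume that no other homology group contains $H$ or is contained in it.

For a homology group $H'\ne H$, let $B$ be the group generated by the elements of $H\cap H'$ with fixed points. Choose $H'$ so that $|B|$ is maximal. The group $M=\langle H,H'\rangle$ centralizes $B$. Put $Y=C/B$, and use bars for quotients by $B$. By Lemma \ref{basic}(2), $\bH$ and $\bH'$ are homology groups of $Y$, and neither contains the other. An automorphism with a fixed point on $Y$ has a lift with a fixed point on $C$. So by maximality,
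\begin{equation}\label{unl}
\bH\text{ is linked neither to }\bH'\text{ nor to any of its conjugates in }\bM.
\end{equation}

Let $\Sigma\subset Y$ be the branch locus of $C\to Y$, and let $e_i\geq1$ be the order of $\varphi_i$ in $\bH$. The local monodromy of $C\to Y$ at a point over $a_i$ is $\varphi_i^{e_i}\in B$. As $B$ is central in $M$, the local monodromy is constant on the orbits of $\bM$. We denote its order on an orbit $O\subset\Sigma$ by $o=o(O)>1$; thus $k_i=oe_i$.

\begin{lemma}\label{orb}
Let $O\subset\Sigma$ be an orbit of a group between $\bH$ and $\bM$. Then $O$ is one $\bH$-orbit, or the union of two $\bH$-orbits lying over points $a_i,a_j$. In the second case we say that $O$ \emph{splits} for $H$, with type $(e_i,e_j)$. Then $o$ divides $(e_i+e_j)/\gcd(e_i,e_j)$, and
\[v_\rho(k_l)\le v_\rho(e_i)<v_\rho(k_i)\quad\text{for all primes }\rho\mid o\text{ and all }l\ne i,j.\]
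In particular, $o=2$ if $e_i=e_j$; type $(1,1)$ requires $|\bH|$ to be odd; and disjoint split orbits have coprime values of $o$. The same holds for $H'$.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{basic}(1). If $\varphi_i^{e_i}=\varphi_j^{e_j}$, there is $r$ with $r\equiv e_i\pmod{oe_i}$, $r\equiv-e_j\pmod{oe_j}$ and $r\equiv0\pmod{k_l}$. Hence $o\gcd(e_i,e_j)$ divides $e_i+e_j$, and $v_\rho(r)=v_\rho(e_i)$.
\end{proof}

Suppose that $Y$ has genus at least two. By \eqref{unl} and Proposition \ref{B}, $\bH$ is not normal in $\bM$. By Proposition \ref{A}, $(Y,\bH)$ is Hermitian, of degree $k=q+1\ge4$. If $B=1$ we are in row 1. Otherwise $\Sigma\neq\emptyset$. We show that the linear group $\bM$ preserves the coordinate triangle, which is a contradiction because it then normalizes $\bH$.

If $\Sigma$ lies on the triangle, then by \eqref{mac} it is cut out by two or three sides. These are the only lines containing $k$ points of $\Sigma$, so they are permuted. Two sides determine the third, which is the reduced first polar of their common point.

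Otherwise some $\bM$-orbit $O\subset\Sigma$ contains a regular $\bH$-orbit $\{x^k=\alpha,\ y^k=\beta\}$. A line $y=cx+c'$ with $cc'\neq0$ meets this set in at most two points, as these satisfy $(cx+c')(c^q\alpha+c'^qx)=\beta x$. By Lemma \ref{orb}, a line through no vertex contains at most three points of $O$, or at most four if $k$ is odd. So every line with $k$ points of $O$ passes through a vertex. Each vertex is on at least $k\geq4$ such lines, and any other point is on at most three. Hence the vertices are permuted.

Thus $Y$ has genus zero or one. In particular $\Sigma\ne\emptyset$.

\subsection{The case of genus zero}
Here $|\Sigma|\ge3$, and each of $\bH,\bH'$ is non-trivial and is cyclic or $\ZZ_2^2$. We use only Lemma \ref{orb}, so the two groups play the same role. The lemma allows the following sizes for an $\bM$-orbit in $\Sigma$:
\[
\begin{array}{c|c|l}
\text{group}&\text{not split}&\text{split}\\ \hline
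\ZZ_e&1,\ e&2\ (o=2),\quad e+1\ (o\mid e+1),\quad 2e\ (e\text{ odd},\ o=2)\\
\ZZ_2^2&2,\ 4&4\ (o=2),\quad 6\ (o=3)
\end{array}
\]
By Dickson's classification \cite{VM}, a finite subgroup of $\PGL_2(K)$ fixes a point, is dihedral, or is one of the groups in (d) and (e) below. The orbit sizes quoted are part of that classification. We set $o=1$ on orbits outside $\Sigma$.

\smallskip\noindent(a) \emph{$\bM$ fixes a point.} If $\bM$ is cyclic, then $\Sigma$ contains a regular orbit. So $\bH$ and $\bH'$ both have index two, and they coincide, which is false. Otherwise $\bM=Q\rtimes\ZZ_E$, where $Q$ is a $p$-group of order $q\geq3$ and $E\mid q-1$. A regular orbit contains at least $q$ orbits of $\bH\cong\ZZ_e$. Apart from the fixed point, the only short orbit has $q$ points, and one of them is fixed by $\bH$. If this orbit lay in $\Sigma$, we would have $q=e+1$ and $o\mid q$, whereas $p\nmid o$. So $|\Sigma|\le1$, which is false.

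\smallskip\noindent(b) \emph{$\bM=\ZZ_2^2$.} Both groups have order two, so $\Sigma$ lies in the three orbits of size two. Let $o_0,o_1,o_2$ be their values of $o$, where the first is fixed pointwise by $\bH$ and the second by $\bH'$. Then $o_0,o_1\le2$, and $H$ has signature $(2o_0,2o_0,o_1,o_2)$. By \eqref{mac} and Lemma \ref{orb}, $o_2\le2$. As $g\geq2$, the signature is $(4,4,2,2)$. The involution $\bM/\bH$ exchanges the first two branch points and fixes the others. So these two pairs are harmonic, and we are in row 7.

\smallskip\noindent(c) \emph{$\bM$ is dihedral of order $2E$, with $E\ge3$.} Its short orbits are the two poles and two $E$-gons. One of the two groups, say $\bH_1$, contains an involution exchanging the poles; call the other $\bH_2$. As $\Sigma$ contains an orbit of size $E$ or $2E$, it contains an $E$-gon. Moreover either $\bH_1=\ZZ_2$ and $E=3$, or $\bH_1=\ZZ_2^2$ and $E\in\{4,6\}$.

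If $E=3$ or $6$, this $E$-gon splits for $H_1$ with $o=3$, so the other $E$-gon is not in $\Sigma$. The signature of $H_1$ is $(6,3,2,k)$, where $k$ comes from the poles. Here $k\mid6$ by \eqref{mac} and $3\nmid k$ by Lemma \ref{orb}, so $k=2$ because $g\geq2$. The curve is $y^3=x^6+1$, where the coordinate of $Y$ is $x^2$ if $E=3$ and $x$ if $E=6$. If $\bH_2$ exchanges the poles, it has the same signature. If not, it must be transitive on the $E$-gon, since $o=3$, and $H_2$ has signature $(3,6,6)$. This is row 5.

If $E=4$, then $H_1$ has signature $(2o_0,2o_1,2o_1,o_2)$. Here $o_0$ belongs to the poles, $o_1\le2$ to the square on which $\bH_1$ has two orbits, and $o_2$ to the other square. Either $\bH_2$ is the other Klein group and $o_2\le2$, or $\bH_2=\ZZ_4$ and $o_0\le2$. By \eqref{mac}, $o_0$ and $o_2$ are then powers of two. If $o_1=1$, then $g\ge2$ forces $2o_0=o_2=4$ and $\bH_2=\ZZ_4$. The signatures are $(2,2,4,4)$ and $(4,8,8)$, which give different genera. So $o_1=2$, and Lemma \ref{orb} with $g\geq2$ gives $o_0=1$, $o_2=2$. Both signatures are $(2,2,4,4)$. The involution $\bM/\bH_1$ shows as in (b) that we are in row 7.

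\smallskip\noindent(d) \emph{$\bM$ is $A_4$, $S_4$ or $A_5$, of order prime to $p$.} The short orbits have sizes $(4,4,6)$, $(6,8,12)$ or $(12,20,30)$. So $\bM\ne A_5$, and each of the two groups is $\ZZ_3$ or $\ZZ_2^2$. If both are $\ZZ_2^2$, then $\bM=S_4$ and $\Sigma$ is the octahedron, with $o=3$. This is row 6.

If one is $\ZZ_3$, then each orbit in $\Sigma$ splits for it with $o$ even, so $\Sigma$ is a single orbit. If $|\Sigma|=6$, then $o=2$, both groups are $\ZZ_3$, and we are in row 3. If $|\Sigma|=4$, the signature is $(3,o,3o)$, and $o=4$ because $g\geq2$. The other group cannot be $\ZZ_2^2$, since $(2,2,2,4)$ violates \eqref{mac}. This is row 4.

\smallskip\noindent(e) \emph{$\bM$ is $\PSL_2(q)$ or $\PGL_2(q)$ with $q=p^h\ge3$, or $p=3$ and $\bM=A_5<\PSL_2(9)$.} In the first two cases, the short orbits are $\PP^1(\FF_q)$ and one of size $q(q-1)$, and elements of order prime to $p$ have order at most $q+1$. In the third case put $q=9$; the short orbits are $\PP^1(\FF_9)$ and one of size $12$. The list of sizes leaves only $\Sigma=\PP^1(\FF_q)$. (For $q=3$, size $6$ would need $e\in\{3,5,6\}$ or $o=3$.) This set is projectively equivalent to $\{x^{q+1}=-1\}$, so $C$ is $y^o=x^{q+1}+1$.

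If $\bH=\ZZ_e$, then $e\neq q$. So either $e=q+1$, which is row 1, or $2e=q+1$ with $e$ odd and $o=2$, which is row 2. If $\bH=\ZZ_2^2$, then $q=3$ or $5$. For $q=3$ the signature is $(2,2,2,o)$ or $(2,4,4)$, and \eqref{mac} gives $g\le1$. For $q=5$ we have $o=3$, which is row 6.

\subsection{The case of genus one}\label{ell}
We use these standard facts on $\Aut(Y,0)$. Its only involution is $-1$, and it is cyclic of order at most $6$ if $p\neq2,3$. If $p\neq2$, only $\pm1$ act trivially on $Y[2]$. If $p\ne3$, it embeds in $\operatorname{SL}(Y[3])$, so that a subgroup of order three is determined by its fixed points.

The signature of $\bH$ is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $e=2,3,4,6$ be its largest exponent. Then $\bH=\Lambda_H\times\langle\zeta\rangle$, where $\zeta$ has order $e$ and fixes a point, taken as origin, and $\Lambda_H=\ker(1-\zeta)$ is a group of $4,3,2,1$ translations respectively. Define $e',\zeta',\Lambda_{H'}$ in the same way. Let $\Lambda$ be the group of translations in $\bM$. It is a $\ZZ[\zeta]$-module.

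\smallskip\noindent\emph{Case 1: $1-\zeta$ is not nilpotent on $\Lambda$.}
Then $\Lambda$ has a simple submodule $V$ on which $1-\zeta$ is invertible. If a power $\zeta^j\neq1$ fixed some non-zero $v\in V$, then $\bH$ would be linked to its conjugate by $v$. So $\langle\zeta\rangle$ acts freely on $V\setminus\{0\}$, and $e$ divides $|V|-1$.

Consider an orbit of $V\rtimes\bH$ in $\Sigma$, with stabilizers of order $e_*\mid e$. As $e_*$ is prime to $|V|$, a stabilizer lies in $\bH$. So the orbit consists of one $\bH$-orbit with stabilizers of order $e_*$, and $(|V|-1)/e_*$ regular ones. By Lemma \ref{orb}, $|V|=e+1$, the orbit splits with type $(e,1)$, and $o$ divides the prime power $|V|$. By the same lemma, $\Sigma$ is this single orbit.

Move the origin so that $\Sigma=V+\Lambda_H$. Let $t$ have its pole under the origin and its zero under the rest of $\Sigma$. Then $K(C)=K(Y)(t^{1/o})$, and on $Y$
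\begin{equation}\label{div}
\operatorname{div}t=\sum_{\lambda\in\Lambda_H}\Big(\sum_{v\in V}[\lambda+v]-|V|\,[\lambda]\Big).
\end{equation}
A translation $v\in V$ has a lift centralizing $B$, so $t(y-v)/t(y)$ is an $o$-th power in $K(Y)$. By \eqref{div} this means that $(|V|/o)\,|\Lambda_H|\,v=0$. As $|\Lambda_H|$ is prime to $|V|$, we get $1<o<|V|$. Since $|V|\in\{3,4,5,7\}$, it follows that $|V|=4$, $o=2$ and $e=3$. So $H$ has signature $(2,3,3,6)$. The automorphism $-1$ induces $t\mapsto-t$ and exchanges the two points of exponent $3$. This is row 8.

\smallskip\noindent\emph{Case 2: $1-\zeta$ is nilpotent on $\Lambda$.}
We show that this is impossible. If $e=6$, then $\Lambda=0$ and $\bM=\bH$, which is false. So $e$ is a power of a prime $\rho$, and $\Lambda$ is a $\rho$-group. Put $\nu=[\Lambda:\Lambda_H]$. Counting the points of an orbit of $\Lambda\bH$ in $\Sigma$, with stabilizers of order $e_*\mid e$, we get
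\begin{equation}\label{count}
\nu=e_*/e_i\qquad\text{or}\qquad\nu=e_*/e_i+e_*/e_j.
\end{equation}
The second option needs $\rho=2$ and $e_i=e_j$, and then $e_i\ge2$ by Lemma \ref{orb}. So $\nu\le e$. If $\nu=e=4$, then $\Lambda=\ker(1-\zeta)^3$. The conjugate of $\bH$ by an element $\lambda\in\Lambda\setminus Y[2]$ then differs from $\bH$ and shares with it the involution $y\mapsto2\lambda-y$, contrary to \eqref{unl}. Thus $\nu\le\rho$.

Suppose that elements of $\bH$ and $\bH'$ have a common linear part $\xi\neq1$. The elements with linear part $\xi$ have fixed points. By \eqref{unl}, those in $\bH$ and those in $\bH'$ form disjoint cosets of $\Lambda_H$ and $\Lambda_{H'}$. So $\Lambda\neq\Lambda_H+\Lambda_{H'}$, and therefore
\begin{equation}\label{common}
\nu=\rho\quad\text{and}\quad\Lambda_{H'}\subset\Lambda_H.
\end{equation}

If $e'=6$, then $\Aut(Y,0)=\langle\zeta'\rangle$, so $e\in\{2,3\}$ and \eqref{common} holds. For $e=2$, an automorphism of order three would act freely on the seven non-zero elements of $\Lambda$. For $e=3$ we have $|\Lambda|=9$ and $|\bM|=54$. An orbit in $\Sigma$ has at most $12$ points, so it is the orbit of the fixed point of $\bH'$. Its nine points form at least three $\bH'$-orbits, contrary to Lemma \ref{orb}. So $e'\neq6$, and $e'$ is a power of $\rho$.

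\emph{Let $e=e'=3$.} Either \eqref{common} holds, or the groups of linear parts differ and then $\Lambda_H\ne\Lambda_{H'}$. In both cases $|\Lambda|=9$. The group $\Lambda\bH$ has three short orbits, of nine points each. By \eqref{count}, $\Sigma$ is a union of such orbits, on each of which $\bH$ is regular. So $|\Sigma|\in\{9,18\}$, and the same description holds for $\bH'$. If $|\Sigma|=9$, then by \eqref{mac} both $H$ and $H'$ have signature $(3,3,3,3)$, contrary to Proposition \ref{GF}. If $|\Sigma|=18$, the two groups of order three induced on $Y/\Lambda$ share two fixed points, so $\Lambda\bH=\Lambda\bH'$. The third short orbit then consists of the nine points with non-trivial stabilizer in $\bH$, and also of those for $\bH'$. These stabilizers coincide, contrary to \eqref{unl}.

In the remaining cases $\rho=2$, and \eqref{common} holds with $\xi=-1$.

\emph{Let $e=4$.} Then $e'=4$ and $\Lambda_{H'}=\Lambda_H$. So the linear parts of $\zeta$ and $\zeta'$ agree on $Y[2]$, and they are equal up to sign. Thus $[\bM:\bH]=2$ and $\zeta'^2\in\bH$, contrary to \eqref{unl}.

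\emph{Let $e=2$.} Then $\Lambda=\langle Y[2],s\rangle$ with $s$ of order four. The translation $s$ normalizes $\bH$. It permutes the four branch points of $Y\to Y/\bH$ as $(a_0a_1)(a_2a_3)$, say, and $\varphi_0\varphi_1^{-1}$ acts on $Y$ as translation by $2s$. We claim that
\begin{equation}\label{last}
\varphi_0\varphi_1^{-1}=(\varphi_2\varphi_3^{-1})^{\pm1}\quad\text{in }H.
\end{equation}
Recall that $H\cap H'$ is central in $M$. If $e'=2$, it contains $\varphi_0\varphi_2^{-1}$, and conjugation by $s$ gives \eqref{last}. If $e'=4$, take the origin at a fixed point of $\zeta'$. Then $\Lambda=\ker(1-\zeta')^3$ and $2s\in\Lambda_{H'}$, so $\varphi_0\varphi_1^{-1}$ is central. The involutions of $\bH$ with fixed points are the maps $y\mapsto c-y$ with $c\in\Lambda\setminus Y[2]$. They are permuted cyclically by $\zeta'$, and $\zeta'^2$ acts on them as $s$ does. So $\zeta'$ sends $\{a_0,a_1\}$ to $\{a_2,a_3\}$, and \eqref{last} follows again.

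Since $k_0=k_1$ and $k_2=k_3$, the relations \eqref{last} and \eqref{rel} show that these four exponents equal $2$ and that all the others are odd. So $\Sigma$ lies over the other branch points, of which there are at least two by \eqref{mac}. Type $(1,1)$ is excluded, so $s$ fixes them. They are thus the two fixed points of $s$ on $Y/\bH$. A fixed point $y$ of $\zeta'$ is fixed by an involution of $\bH'$, which lies in $s\bH$; hence $y\in\Sigma$. Its $\bM$-orbit has eight points, while its $\bH'$-orbit has $8/e'$. So the $\bM$-orbit splits for $H'$, necessarily into equal halves, and $o=2$. But $o$ is odd. This completes the proof that $(C,H)$ is in the table.

\subsection{The curves in the table}
In rows 1--6, $C$ is a cyclic cover of the $x$-line with the same local monodromy at all branch points. Every M\"obius transformation preserving the branch locus therefore has a lift commuting with the deck group. Take the preimages in $\Aut(C)$ of the following subgroups:
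\begin{itemize}
\item row 1: the conjugate cyclic subgroups of order $q+1$ of $\PGL_2(q)$, where $q\geq3$;
\item row 2: the rotation groups of orders $m$ and $2m$;
\item rows 3 and 4: the four subgroups of order three of $S_4$ and of $A_4$;
\item row 5: the cyclic group of order six and the three Klein subgroups of the symmetry group of the hexagon;
\item row 6: the three non-normal Klein subgroups of $S_4$.
\end{itemize}
Each preimage is abelian, being a central extension of a cyclic group, or of $\ZZ_2^2$ by $\ZZ_3$. It has a listed signature and order $k_0\cdots k_n/\ell$, so it is a homology group.

In row 7 put $v=x^2$. Then $C$ is the compositum of the three double covers of the $v$-line branched at the pairs of opposite vertices of the octahedron $\{0,\infty,\pm1,\pm\sqrt{-1}\}$. So the octahedral group lifts. The homology group $\Gal(K(C)/K(x^4))$ is the preimage of the non-normal subgroup generated by $v\mapsto-v$.

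In row 8 put $t=x^2$ and $H=\Gal(K(C)/K(t))$, and let $Y$ be the cubic $w^3-u^3=2$. Take as origin the point at infinity fixed by $(u,w)\mapsto(-w,-u)$. This involution is $-1$, and its other three fixed points are zeros of $t$. So \eqref{div} holds with $V=Y[2]$. As $6v=0$ for $v\in V$, the function $t(y-v)/t(y)$ is a square, and $v$ lifts to $C$. For $v\neq0$ the lift does not normalize $H$, because $(1-\zeta)v\notin\Lambda_H$. \qed

\end{document}
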